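# Deep horseshoe Gaussian processes without tempering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The deep horseshoe Gaussian process prior attains near-minimax rates in compositional regression when the likelihood is raised to a fixed power $\rho<1$. Castillo and Randrianarisoa conjectured that the same holds for the standard posterior, $\rho=1$. We treat the whole range of powers. If $\varepsilon_n$ is the tempered rate, we prove contraction at rate $\varepsilon_n/\sqrt{\rho(1-\rho+\varepsilon_n)}$, and we allow the input dimension and all hidden widths to grow almost exponentially. For the standard posterior this gives the rate $\sqrt{\varepsilon_n}$. We then show that, as a function of the prior mass rate and of $\rho\in[1/2,1]$, this bound cannot be improved by a power of $n$ at any positive depth. In particular the conjecture is false: there is a $C^\infty$ regression function at which the standard posterior has contraction exponent $1/4$, while tempered posteriors have exponent $1/2$. The conjecture is true without hidden layers, and it becomes true at every depth after an exponential tilt of the lengthscale prior.

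## 1. Introduction

Deep Gaussian processes (deep GPs) [10] are compositions of independent Gaussian processes. Used as priors, they can exploit a compositional structure in the regression function, which a single GP cannot do [13].

*Contraction rates for deep GPs.* Finocchio and Schmidt-Hieber [11] obtained near-minimax rates for the standard posterior. Their prior selects a model and conditions the sample paths to be smooth. Castillo and Randrianarisoa [9] dispensed with both devices by giving horseshoe priors to the lengthscales of squared-exponential GPs. Their main results, Theorems 3 and 4 of [9], concern the posterior tempered at a fixed $\rho<1$. They reach $\rho=1$ only by adding an $n$-dependent prior on the noise variance. In their Section 5 they conjecture that the original prior also gives optimal rates at $\rho=1$.

*Tempered and standard posteriors.* Tempered posteriors contract under a prior mass condition alone [6, 23]. These bounds degenerate as $\rho\to1$, and in general models they must [4, 14]. For heavy-tailed series priors in white noise, the standard posterior nevertheless does as well as the tempered one [1]. The analogous statement for heavy-tailed neural networks is conjectured in [8], and the recent rates in [2, 15] still use tempering.

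Two questions are therefore left open by [9].

1. *What happens to the deep horseshoe posterior as $\rho\to1$, and at $\rho=1$?*
2. *Can the hidden widths grow with $n$?* Only the first layer is allowed to grow in [9]; see Remark 2 there.

The contributions of this paper are as follows.

1. We prove a contraction bound for every $\rho\in(0,1]$ and for growing widths (Theorem 1). To our knowledge it gives the first rate for the standard posterior under the unmodified prior.
2. We show that the resulting square-root loss at $\rho=1$ does occur, at every positive depth (Theorem 2). This disproves the conjecture.
3. We prove the conjecture for a single layer. We also give an $n$-independent modification of the lengthscale prior whose standard posterior is near-minimax at every depth (Theorem 3).

Section 2 describes the model and the prior. Sections 3 and 4 state the results, and Section 5 discusses them. The proofs are in Section 6. They rest on a local smoothness theorem for deep GP paths, given in Section 7, and on three lemmas proved in the appendix.

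*Notation.* We write $I=[-1,1]$, $\Psi(y)=(y\wedge1)\vee(-1)$ and $A\cdot y=(A_jy_j)_j$. The forward difference of order $k$ and step $h$ is $\Delta_h^k$. The Hölder norm $\|\cdot\|_{C^\beta}$ is the maximum of the supremum norms of the derivatives of order less than $\beta$ and the Hölder seminorm of the highest ones. Constants $c,C>0$ do not depend on $n$ and may change from line to line.

## 2. The model and the prior

We observe $Y_i=f_0(X_i)+\xi_i$ for $i\le n$. The $X_i$ are i.i.d. with law $\mu$ on $I^d$, the $\xi_i$ are independent $\mathcal N(0,1)$ errors, and $|f_0|\le1$. Another known variance would only change constants. The norm of $L^2(\mu)$ is $\|\cdot\|$. For a prior $\Pi$ and $\rho\in(0,1]$,
$$
\Pi_\rho[B\mid X,Y]=\frac{\int_B\Lambda_f^\rho\,d\Pi(f)}{\int\Lambda_f^\rho\,d\Pi(f)},\qquad
\log\Lambda_f=\sum_{i=1}^n\Big\{\xi_i(f-f_0)(X_i)-\tfrac12(f-f_0)^2(X_i)\Big\}.
$$

### 2.1. Structural assumptions

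The class $\mathcal F$ consists of the compositions $h_{q_0}\circ\dots\circ h_0$, where $h_i:I^{p_i}\to I^{p_{i+1}}$, $p_0=d$ and $p_{q_0+1}=1$. Each coordinate of $h_i$ depends on at most $t_i\le p_i$ variables and has $C^{\beta_i}$ norm at most $K$. The parameters $q_0,t_i,\beta_i,K$ are fixed. With $\alpha_i=\prod_{l>i}(\beta_l\wedge1)$, set
$$
\varepsilon_n^*=\max_i\Big(\frac{\log^{1+t_i}n}{n}\Big)^{\frac{\alpha_i\beta_i}{2\alpha_i\beta_i+t_i}}. \tag{1}
$$
This is the rate of [9, Theorem 3]. Under the conditions of [17] it is minimax up to logarithms.

### 2.2. The deep horseshoe prior

Let $W$ be the centred GP with covariance $e^{-|y-y'|^2}$. An *architecture* consists of a number $q\ge0$ of hidden layers and widths $d_1,\dots,d_q$. Put $d_0=d$ and $d_{q+1}=1$. Layer $i\in\{0,\dots,q\}$ consists of $d_{i+1}$ *units*
$$
y\in I^{d_i}\mapsto\Psi\big(W(A\cdot y)\big).
$$
Each unit has its own copy of $W$ and its own lengthscale parameters $A_j$. These are i.i.d. with the half-horseshoe density $\pi_{\tau_i}$ of scale $\tau_i$ [7]. All units are independent, and $\Pi$ is the law of the composition of the layers. This is the fixed-architecture prior of [9].

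The architecture *contains* $\mathcal F$ if $q\ge q_0$ and $d_i\ge p_i$ for $i\le q_0$. We write $\bar d=\max_id_i$ and consider two regimes.

- **(F)** The dimension $d$, the architecture and the $\tau_i$ are fixed.
- **(G)** The depth $q$ is fixed, $d_0,\dots,d_q$ may depend on $n$ with $\log\bar d=o(n)$, and $\tau_i=d_i^{-2}e^{-\log^2n}$.

## 3. Main results I: contraction for all powers

The first result holds for any prior on bounded functions.

**Proposition 1.** *Let $\Pi$ be a prior on functions bounded by $1$, let $0<\varepsilon\le1$, and suppose that*
$$
\Pi[\|f-f_0\|\le\varepsilon]\ge e^{-n\varepsilon^2}. \tag{2}
$$
*Then, for every $\rho\in(0,1]$,*
$$
E_{f_0}\Pi_\rho\Big[\|f-f_0\|^2\ge\frac{50\,\varepsilon^2}{\rho(1-\rho+\varepsilon)}\,\Big|\,X,Y\Big]\le\frac4{n\varepsilon^2}.
$$

The concentration of $\sum\xi_i^2$ acts as an extra tempering of size $\varepsilon$. This is the chi-square test of signal detection (see [3]), inserted into the argument of [6, 23].

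**Theorem 1.** *In regime (F) or (G), suppose that the architecture contains $\mathcal F$, and let $\varepsilon_n=\varepsilon_n^*\vee\sqrt{(\log\bar d)/n}$. There is $M$ such that, for all large $n$ and all $\rho\in(0,1]$,*
$$
\sup_{f_0\in\mathcal F}E_{f_0}\Pi_\rho\Big[\|f-f_0\|^2\ge\frac{M\varepsilon_n^2}{\rho(1-\rho+\varepsilon_n)}\,\Big|\,X,Y\Big]\le\frac4{n\varepsilon_n^2}.
$$
*In regime (F), the same holds under any fixed prior on architectures with full support.*

For fixed $\rho<1$ in regime (F), this is Theorem 3 of [9]. In regime (G) the rate remains $\varepsilon_n^*$ as long as $\log\bar d\le n\varepsilon_n^{*2}$, which answers the second question. The term $(\log d)/n$ is unavoidable for the input dimension [22].

The choice $\rho=1-1/\log n$ costs only a factor $\sqrt{\log n}$. The standard posterior contracts at rate $\sqrt{\varepsilon_n}$.

We keep $t_0$ fixed, whereas Theorem 4 of [9] lets it grow slowly. That theorem is proved through a prior mass bound, so Proposition 1 extends it to $\rho=1$ in the same way.

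## 4. Main results II: the standard posterior

### 4.1. The square root is attained

**Theorem 2.** *Consider regime (F) with $q\ge1$ hidden layers of widths at least $3$, and set $L=q+1$. Suppose that $\mu$ has a density bounded away from $0$ and $\infty$, and let $\rho_n\in[1/2,1]$.*

*(i) Let $0<\gamma<1/2$, $\varepsilon_n=n^{-\gamma}$ and $\upsilon>0$. There are functions $f_n:I^d\to I$ that satisfy (2) with $\varepsilon=\varepsilon_n$ for large $n$, and for which*
$$
E_{f_n}\Pi_{\rho_n}\Big[\|f-f_n\|^2\le\frac{n^{-\upsilon}\varepsilon_n^2}{1-\rho_n+\varepsilon_n}\,\Big|\,X,Y\Big]\to0.
$$

*(ii) Let $0<a\le1/2$ and suppose that $1-\rho_n\le n^{-a}$. There is a $C^\infty$ function $f_0:I^d\to I$, depending on $x_1$ only, such that for every $\gamma>(1-a)/2$*
$$
\liminf_{n\to\infty}E_{f_0}\Pi_{\rho_n}\big[\|f-f_0\|\le n^{-\gamma}\mid X,Y\big]=0.
$$
*If $q\ge3$ and the widths are at least $4$, one can take $|f_0|\le1/2$.*

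*(iii) Let $\beta>0$ and $\gamma>L\beta/(4L\beta+1)$. There are functions $f_n$ of $x_1$ with $\|f_n\|_{C^\beta}\le1$ such that $E_{f_n}\Pi_1[\|f-f_n\|\le n^{-\gamma}\mid X,Y]\to0$.*

Part (i) shows that Proposition 1 is sharp for this prior, up to $n^\upsilon$, at every polynomial rate and every power in $[1/2,1]$.

For $C^\infty$ functions, Theorem 1 applies with $\beta$ arbitrarily large. Together with (ii), it determines their worst-case contraction exponent. This exponent is $(1-a)/2$ when $1-\rho_n=n^{-a}$ with $a\le1/2$, and it is $1/4$ for the standard posterior. Thus **Theorem 3 of [9] is false at $\rho=1$.**

By (iii), the standard posterior misses the minimax exponent $\beta/(2\beta+1)$ over univariate Hölder balls for every $\beta\ge1/2$.

**Remark 1.** Part (ii) also holds for some fully supported priors on the architecture. This is proved at the end of Section 6.3.

### 4.2. Two cases where the minimax rate holds

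For a lengthscale vector $A$, let $V(A)=\prod_j(1\vee A_j)$.

**Theorem 3.** *In regime (F), suppose that the architecture contains $\mathcal F$ and that one of the following holds.*

*(i) There is no hidden layer, and $\mu$ has a bounded density.*

*(ii) The lengthscale vector of each unit is instead given the density proportional to $e^{-V(A)}\prod_j\pi_{\tau_i}(A_j)$.*

*Then, for some $M$,*
$$
\sup_{f_0\in\mathcal F}E_{f_0}\Pi_1\big[\|f-f_0\|\ge M\varepsilon_n^*\log^{(1+\bar d)/2}n\mid X,Y\big]\to0.
$$

The prior in (ii) does not depend on $n$. It needs no model selection, no conditioning of paths and no prior on the variance. Coupling the lengthscales so that their product has light tails is in the spirit of [5].

## 5. Discussion and open questions

*Why the standard posterior fails.* Under the horseshoe, a hidden unit looks like white noise on the design with polynomially small probability. Suppose that such a unit perturbs the output by a centred amount of size $\delta$. The tempered log-likelihood then drops by only about $n\delta^2(1-\rho+\delta^2)$. Averaging over the perturbation produces regression functions that no noiseless network of the same depth can produce cheaply. The posterior therefore prefers noisy functions. The tilt in Theorem 3(ii) makes such units too expensive.

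*What remains open.* On a univariate Hölder ball of finite smoothness, the exponent of the standard posterior lies between $\beta/(4\beta+2)$ and $L\beta/(4L\beta+1)$. Both bounds tend to $1/4$, but we do not determine the exact value. For $q\le2$, our counterexamples reach the clipping level $1$, and we do not know whether this is necessary. Remark 1 uses very light tails for the depth and does not cover, for instance, a geometric prior.

## 6. Proof of the main results

*Preliminaries.* The density bounds of [7] (see also [9, Appendix B]) give, for $A\sim\pi_\tau$,
$$
\mathbb P(A\le x)\ge c\Big(1\wedge\frac x\tau\Big),\qquad \mathbb P(A>x)\le\frac{C\tau}x,\qquad \mathbb P(x\le A\le2x)\ge\frac{c\tau}x\quad(x\ge\tau). \tag{3}
$$
The process $W$ on $\mathbb R^p$ has the expansion $W(y)=e^{-\sum y_j^2}\sum_\alpha\zeta_\alpha2^{|\alpha|/2}y^\alpha/\sqrt{\alpha!}$, with i.i.d. standard normal $\zeta_\alpha$. It therefore extends to an entire function. By stationarity, for fixed $R$ and every real $y$,
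$$
\mathbb P\Big(\sup_{z\in\mathbb C^p,\ |z-y|_\infty\le R}|W(z)|>n\Big)\le Ce^{-cn^2}. \tag{4}
$$
Finally, by Jensen's inequality and Fubini's theorem,
$$
E_{f_0}\int_B\Lambda_f^\rho\,d\Pi\le\Pi[B]. \tag{5}
$$

### 6.1. Proof of Proposition 1

Write $u=f-f_0$, so that $|u|\le2$. Let $\bar\Pi$ be $\Pi$ conditioned on $\|u\|\le\varepsilon$. The variable $\int\log\Lambda_f\,d\bar\Pi$ has mean at least $-n\varepsilon^2/2$ and variance at most $2n\varepsilon^2$. By the inequalities of Jensen and Chebyshev,
$$
\int\Lambda_f^\rho\,d\Pi\ge e^{-3n\varepsilon^2}\quad\text{with probability at least }1-1/(n\varepsilon^2). \tag{6}
$$
The event $\Omega=\{\sum\xi_i^2\le n(1+\varepsilon)\}$ has probability at least $1-2/(n\varepsilon^2)$. Moreover $\mathbf 1_\Omega\le\exp\{\frac\varepsilon2(n(1+\varepsilon)-\sum\xi_i^2)\}$. For standard normal $\xi$ and real $u$,
$$
E\,e^{-\varepsilon\xi^2/2+\rho\xi u-\rho u^2/2}=(1+\varepsilon)^{-1/2}e^{-bu^2},\qquad b=\frac{\rho(1-\rho+\varepsilon)}{2(1+\varepsilon)}\le\frac12.
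$$
Use $e^{-y}\le1-2y/5$ on $[0,2]$ and $\log(1+\varepsilon)\ge\varepsilon-\varepsilon^2/2$. Integrating over the design then gives
$$
E_{f_0}[\Lambda_f^\rho\mathbf 1_\Omega]\le\exp\Big\{\tfrac34n\varepsilon^2-\tfrac1{10}n\rho(1-\rho+\varepsilon)\|u\|^2\Big\}.
$$
On the set in the statement this is at most $e^{-17n\varepsilon^2/4}$. With (6), the expected posterior mass is at most $3/(n\varepsilon^2)+e^{-n\varepsilon^2}\le4/(n\varepsilon^2)$. ∎

### 6.2. Proof of Theorem 1

Lemma 1 in the appendix bounds the probability that a unit approximates a given target, when its lengthscales lie in prescribed ranges. We always apply it with $b,S_j\le n$. Its condition on the inactive lengthscales then holds if each is at most $n^{-C_0}/d_i$, for a large constant $C_0$.

By (3), the prescribed ranges have prior probability at least $n^{-C}$ in regime (F). In regime (G), the inactive lengthscales all comply except with probability $Cd_i^2\tau_in^{C_0}\le1/2$. Each active one complies with probability at least $c\tau_i/n^2$. So in regime (G) the probability is at least $\exp\{-C(\log^2n+\log\bar d)\}$.

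If $q>q_0$, append to $f_0$ layers that copy their first input, regarded as having $t_i=1$ and smoothness $\beta_{q_0}+1$. This leaves (1) unchanged for large $n$.

Tracing dependencies back from the output shows that at most $t_{i+1}\cdots t_q$ coordinates of $h_i$ influence $f_0$. We constrain only the corresponding units. Their number is bounded independently of the widths.

Extend each of these coordinates to $\mathbb R^{t_i}$ with Hölder norm at most $CK$. Apply Lemma 1 with $S_j=1$ and $b=b_i=(\varepsilon_n^*)^{-1/(\alpha_i\beta_i)}$. By (1), $b_i\le n$ and $b_i^{t_i}\log^{1+t_i}n\le n\varepsilon_n^{*2}$. Hence, with prior probability at least $e^{-Cn\varepsilon_n^2}$, every constrained unit of layer $i$ is uniformly within $C(\varepsilon_n^*)^{1/\alpha_i}$ of its target. This holds whatever the values of its other inputs.

The accumulated errors $e_i$ of the constrained units satisfy $e_i\le C(\varepsilon_n^*)^{1/\alpha_i}+Ce_{i-1}^{\beta_i\wedge1}$. Since $\alpha_{i-1}=\alpha_i(\beta_i\wedge1)$, induction gives $e_i\le C(\varepsilon_n^*)^{1/\alpha_i}$. Thus $\|f-f_0\|_\infty\le C\varepsilon_n^*$, and (2) holds with $\varepsilon=C\varepsilon_n$. Proposition 1 concludes the proof. A prior on architectures multiplies the prior mass by a constant. ∎

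### 6.3. Proof of Theorem 2

All true functions below depend only on the first coordinate, which we denote by $x$.

*Parameters.* Fix $s\in(0,1)$ and $\eta>0$ with $L\eta<s\wedge(1-s)$. Put
$$
S=\lceil n^s\rceil,\qquad P=Sn^\eta,\qquad w=n^{-(L+2)\eta}.
$$
Let $\delta=\delta_n$ satisfy
$$
\delta\ge n^{-1/2},\qquad n\delta^2(1-\rho_n+\delta^2)\le S. \tag{7}
$$
In particular $\delta\to0$.

Let $\omega:\mathbb R\to[-\frac12,\frac12]$ be smooth and $1$-periodic, with $\omega(y)=y$ for $|y|\le1/3$. Define $H_0(x)=x$ and $H_{l+1}=\omega(SH_l)$. Such iterated folding is the standard tool for depth separation [19].

Call $x=\sum_{j=1}^Li_jS^{-j}$ a *node* if the $i_j$ are integers and $|i_j|\le S/8$ for $j\ge2$. By induction on $l$, for a node $x$, $t\in[0,1]$ and large $n$,
$$
H_l(x+twS^{-L})=\sum_{j>l}i_jS^{l-j}+twS^{l-L},\qquad1\le l\le L. \tag{8}
$$
Let $\varphi$ be a smooth probability density that is positive exactly on $(-\frac14,\frac14)$, and set $\kappa(t)=\int(t-\zeta)_+\varphi(\zeta)\,d\zeta$. Let $G_n$ be the $\mathcal N(0,1-1/n)$ density, and let $Z$ be the image under $\Psi$ of a variable with this density.

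Finally, fix smooth functions $g:I\to I$ and $\chi:I\to[0,1]$, with $\chi=1$ on a nondegenerate interval $J_0$.

*Two constructions.* We assign *targets* to some of the units. A unit with a target is meant to output $\Psi$ of that target. One unit in each hidden layer copies $x$. The target $\omega(Sy)$ turns $H_l$ into $H_{l+1}$. One further unit, the *noise unit*, has no target, and its output is denoted by $z$. The ideal output of the network is then a function $F(x,z)$, and we define
$$
f_n(x)=E\,F(x,Z).
$$

**Construction A** ($q\ge1$, with $g=1$ on the support of $\chi$). Layers $0,\dots,q-1$ compute $H_1,\dots,H_q$, and the noise unit lies in layer $q-1$. With $y=H_q(x)$, the output unit has target
$$
g(x)-\delta\chi(x)\frac{\varphi(z)}{G_n(z)}\big(\omega(Sy)-wz\big).
$$
Clipping replaces the last bracket by its positive part. Hence
$$
f_n=g-\delta\chi\,w\,\kappa(H_L/w).
$$
Put $\delta'=\delta$.

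**Construction B** ($q\ge3$, widths at least $4$, with $g=0$ on the support of $\chi$). Layers $0,\dots,q-2$ compute $H_1,\dots,H_{q-1}$, and the noise unit lies in layer $q-3$. Two units of layer $q-2$ have targets
$$
\theta(z)=z-\frac{1-w}S\,\omega(Sz),\qquad\lambda(z)=\frac{c_0}{G_n(z)}\sum_{|i|\le S/8}\varphi(Sz-i),
$$
where the constant $c_0>0$ ensures $\lambda\le1$. Layer $q-1$ copies $\lambda$ and computes $u=\Psi(1-\omega(SH_{q-1}-\theta))$. The output target is $g(x)-\delta\chi(x)\lambda(1-u)$.

At $z=(i+\zeta)/S$ with $|\zeta|\le1/4$, one has $\theta(z)=(i+w\zeta)/S$. Hence
$$
f_n=g-\delta\chi\,\frac{c_0}S\sum_{|i|\le S/8}\int\Big\{\omega\Big(SH_{q-1}-\frac{i+w\zeta}S\Big)\Big\}_+\varphi(\zeta)\,d\zeta.
$$
Put $\delta'=c_0\delta S^{-2}$.

In both constructions $|F-f_n|\le C\delta$. The $j$th derivative of $H_l$ is $O(S^{lj})$. The integral against $\varphi$ smooths at scale $w$ in A, and at scale $w/S$ in B. The chain rule and interpolation therefore give, for every $\beta>0$,
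$$
\|f_n-g\|_{C^\beta}\le C\delta(S^L/w)^\beta. \tag{9}
$$
Moreover, for a node $x$ with $[x,x+S^{-L}]\subset J_0$,
$$
f_n(x+twS^{-L})=(\text{an affine function of }t)-\delta'w\,\kappa(t),\qquad t\in[0,1]. \tag{10}
$$
In A this is immediate from (8), and the affine function equals $1$. In B, (8) shows that the argument of $\omega$ is $(i_L-i+w(t-\zeta))/S$ modulo $1$. This lies in the range where $\omega$ is linear, and the terms with $i\ne i_L$ are affine in $t$.

**Proposition 2.** *In either construction, let $r=\delta'w^2$.*

*(a) With $P_{f_n}$-probability tending to one, $\int\Lambda_f^{\rho_n}d\Pi\ge\exp(-3Sn^{\eta/2})$.*

*(b) For large $n$, $\Pi[\|f-f_n\|\le r]\le2e^{-cP}$. This holds for every fixed architecture with at most $q$ hidden layers.*

*Consequently, by (5), $E_{f_n}\Pi_{\rho_n}[\|f-f_n\|\le r\mid X,Y]\to0$.*

*Proof of (a).* Each target depends on at most three inputs. It has the form required in Lemma 1, with $\prod S_j\le S$ and with a function $\bar h$ whose derivatives of each order are bounded uniformly in $n$. Apply the lemma with $b=n^{\eta/8}$ and $\beta$ large. With prior probability at least $\exp(-Sn^{\eta/2})$, all these units are within $n^{-L-6}$ of their targets.

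The targets are $CS$-Lipschitz. So on this event the copies of $x$ are accurate to $n^{-5}$, and
$$
|f(X_i)-F(X_i,z_i)|\le n^{-5},
$$
where $z_i$ is the actual output of the noise unit at $X_i$.

Require also that the lengthscale of the noise unit in its input $x$ be at least $n^4$. By (3), this has probability at least $cn^{-4}$. With probability $1-O(1/n)$, the first coordinates of the $X_i$ are pairwise $n^{-3}$ apart. The $n$ points at which the noise unit evaluates its GP are then $n/2$ apart.

Given the other units, these $n$ Gaussian values have a covariance matrix $\Sigma$ with unit diagonal and $\Sigma\succeq(1-1/n)\mathrm{Id}$. Since $\det\Sigma\le1$, their density is at least $(1-1/n)^{n/2}G_n^{\otimes n}\ge\frac12G_n^{\otimes n}$. Therefore, with probability tending to one,
$$
\int\Lambda_f^\rho\,d\Pi\ge\exp\Big(-2Sn^{\eta/2}+\sum_iK_i\Big),\qquad K_i=\log E_Z\,e^{\rho\xi_iD_i-\rho D_i^2/2},
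$$
where $\rho=\rho_n$ and $D_i=F(X_i,Z)-f_n(X_i)$.

We have $E_ZD_i=0$ and $|D_i|\le C\delta$. The fourth cumulant of a variable bounded by $B$ is $O(B^4)$, under any exponential tilt. A third-order cumulant expansion thus gives
$$
K_i=\frac{E_ZD_i^2}2(\rho^2\xi_i^2-\rho)+\frac{E_ZD_i^3}6(\rho^3\xi_i^3-3\rho^2\xi_i)+O\big(\delta^4(1+|\xi_i|)^4\big).
$$
So the $K_i$ are i.i.d., with mean at least $-C\delta^2(1-\rho+\delta^2)$ and variance at most $C\delta^4$. By (7) and Chebyshev's inequality, $\sum K_i\ge-CS$ with probability at least $1-C/S$. This proves (a).

*Proof of (b).* If $\|f-f_n\|\le r$, then at least half of the lines parallel to the first axis satisfy
$$
\int_I(f-f_n)^2\,dx\le Cr^2. \tag{11}
$$
By stationarity, the restriction of $f$ to such a line follows the prior with $d=1$. By Markov's inequality, it suffices to show that (11) has probability at most $e^{-cP}$ when $d=1$, conditionally on the lengthscales.

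Choose $k\ge2$ so large that $n^{1-k\eta}=o(\delta'w)$. Since $\kappa''=\varphi$, the function $\kappa$ is not a polynomial on $[0,1]$. So there are $t_1>0$ and an interval $U$ such that, for $t\in U$, one has $[t,t+kt_1]\subset[0,1]$ and $|\Delta_{t_1}^k\kappa(t)|\ge c$.

There are at least $cS^L$ nodes $x$ with $[x,x+S^{-L}]\subset J_0$. Draw one of them uniformly, draw $t$ uniformly in $U$, and draw $x_*$ uniformly in $[x,x+S^{-L}]$. Set
$$
x_j=x+(t+jt_1)wS^{-L},\qquad0\le j\le k.
$$
Let $\nu$ be the law of $(x_0,\dots,x_k,x_*)$. Nodes lie in $S^{-L}\mathbb Z$ and $q\eta<s$, so $\nu$ satisfies the assumptions of Theorem 4 below, with $\ell=S^{-L}$ and $h=t_1wS^{-L}$. In the notation of that theorem, $PT^qh\le n^{-\eta}$.

Every coordinate of the tuple has density at most $C/w$. Suppose that (11) holds. Then, outside a set of $\nu$-mass $O(w^{1/2})$, we have $|f-f_n|\le\delta'w^{5/4}$ at all points of the tuple.

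On $J_0$, $f_n$ is within $C\delta$ of $1$ in A, and within $C\delta$ of $0$ in B. Also $\kappa\ge\kappa(0)>0$ on $[0,1]$. By (10), these tuples therefore satisfy
$$
f(x_*)>-1,\qquad\max_j|f(x_j)|<1,\qquad|\Delta_h^kf(x_0)|\ge c\delta'w\gg n^{1-k\eta}.
$$
They violate all three alternatives of Theorem 4. Hence (11) has probability at most $e^{-cP}$. ∎

*Proof of Theorem 2(i).* Use construction A with $g=\chi=1$, small $\eta$ and $s=1-2\gamma-(L+3)\eta$. Put $\bar\varepsilon^2=S/n$ and
$$
\delta^2=\frac{\bar\varepsilon^2}{1-\rho_n+\bar\varepsilon}.
$$
Since $\delta^2\le\bar\varepsilon$, condition (7) holds. Also $r^2\ge n^{-(5L+11)\eta}\varepsilon_n^2/(1-\rho_n+\varepsilon_n)$. For small $\eta$, Proposition 2 gives the displayed limit.

To check (2), represent $f_n$ without noise. The hidden layers compute $H_1,\dots,H_q$, and the output target is $1-\delta w\kappa(\omega(Sy)/w)$. This equals $\bar h(Sy/w)$, where all derivatives of $\bar h$ are bounded uniformly in $n$. Apply Lemma 1 as in the proof of (a). It gives $\|f-f_n\|_\infty\le1/n$ with prior probability at least $\exp\{-(S/w)n^{\eta/2}\}\ge e^{-n\varepsilon_n^2}$. ∎

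*Proof of Theorem 2(iii).* Use construction A with $g=\chi=1$ and $\delta=(S/n)^{1/4}$. If $s<1/(4L\beta+1)$ and $\eta$ is small, the bound (9) tends to zero. Since $0\le f_n\le1$, it follows that $\|f_n\|_{C^\beta}\le1$ for large $n$. We have $r\ge n^{-(1-s)/4-2(L+2)\eta}$. This exceeds $n^{-\gamma}$ when $s$ is close to $1/(4L\beta+1)$ and $\eta$ is small. ∎

*Proof of Theorem 2(ii).* Take $\delta=n^{-(1-a)/2}$, which satisfies (7) for every $s$. Choose cutoffs $\chi_1,\chi_2,\dots$ with disjoint supports. Start from $n_0=1$ and $g_0=1$, using construction A. For the last assertion, start from $g_0=0$ and use construction B.

Given $g_{j-1}$ and $n_{j-1}$, apply Proposition 2 with $g=g_{j-1}$ and $\chi=\chi_j$. Take $s$ and $\eta$ so small that the bound (9) with $\beta=j$ tends to zero, and that $r\ge2n^{-(1-a)/2-1/j}$ for large $n$. Then choose $n_j>n_{j-1}$ so large that $g_j:=f_{n_j}$ satisfies, at sample size $n=n_j$,
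$$
\|g_j-g_{j-1}\|_{C^j}\le\frac{2^{-j-1}}{n_{j-1}},\qquad E_{g_j}\Pi_{\rho_n}\big[\|f-g_j\|\le2n^{-(1-a)/2-1/j}\mid X,Y\big]\le\frac1j.
$$
The limit $f_0=\lim g_j$ is $C^\infty$. It takes values in $[\frac12,1]$ in A, and in $[-\frac12,0]$ in B.

Moreover $\|f_0-g_j\|_\infty\le1/n_j$. So the laws of $n_j$ observations under $f_0$ and $g_j$ are within $n_j^{-1/2}$ in total variation. For $j\ge2$, the expected posterior mass of the ball of radius $n_j^{-(1-a)/2-1/j}$ around $f_0$ is therefore at most $1/j+n_j^{-1/2}$. ∎

*Proof of Remark 1.* Let $\mathcal A_j$ be the finite set of architectures with at most $j+2$ hidden layers and widths at most $j+3$. Use the prior $\sum_jm_j\,\mathrm{Unif}(\mathcal A_j)$. The weight $m_{j+1}=2^{-j-1}e^{-n_j}$ is fixed after step $j$ of the preceding proof, and $m_1\ge1/2$ normalises the sum.

Run step $j$ with $q=j+2$. The bound in Proposition 2(a) loses only a constant factor. Proposition 2(b) covers $\mathcal A_j$, and the remaining architectures have prior mass at most $e^{-n_j}$. ∎

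### 6.4. Proof of Theorem 3

Let $N=n\varepsilon_n^{*2}$. Condition (2) holds with $\varepsilon=C\varepsilon_n^*$ in both cases. Indeed, the units constrained in Section 6.2 have $V(A)\le CN$, so the tilt costs a factor at most $e^{CN}$. By (5) and (6), every event of prior probability at most $e^{-C_1N}$ has vanishing posterior mass, if $C_1$ is large enough.

*Large lengthscales.* We claim that, for large $M_1$, the posterior mass of the event that some unit has $V(A)>M_1N$ tends to zero. In case (ii), this event has prior probability at most $Ce^{-M_1N}$, which proves the claim.

In case (i), one of the sets $\{f_0\ge0\}$ and $\{f_0\le0\}$ has $\mu$-mass at least $1/2$. By symmetry, say it is the first. Given $A$, the image of $\mu$ under $x\mapsto A\cdot x$ gives mass at most $C/V(A)$ to each unit cube. By Lemma 2, except with probability $e^{-cV(A)}$, we have $f=-1$ on a subset of $\{f_0\ge0\}$ of mass at least $c$. Thus
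$$
\Pi\big[V(A)>M_1N,\ \|f-f_0\|^2<c\big]\le e^{-cM_1N}.
$$
The event $\|f-f_0\|^2\ge c$ has vanishing posterior mass by Theorem 1. The claim follows.

*A sieve.* Let $\mathcal S_n$ be the set of networks in which every unit satisfies two conditions. First, $V(A)\le M_1N$. Second, $|W|\le n$ on the complex polydiscs of radius $2$ centred at the integer points within sup-distance $1$ of $\prod_j[-A_j,A_j]$. By the claim and (4), the posterior mass of $\mathcal S_n$ tends to one.

By Cauchy's estimates, the units of $\mathcal S_n$ are $Cn^2$-Lipschitz. On each of $O(N)$ unit cubes, $W$ is approximated to any prescribed polynomial precision by a Taylor polynomial of degree $O(\log n)$, with coefficients bounded by $n$. Discretise these coefficients and the lengthscales at polynomial precision. Propagating the errors through the layers gives
$$
\log\mathcal N(1/n,\mathcal S_n,\|\cdot\|_\infty)\le CN\log^{1+\bar d}n,
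$$
where $\mathcal N$ denotes the covering number.

For functions bounded by $1$, the Hellinger distance is equivalent to $\|\cdot\|$. Put $\bar\varepsilon_n=\varepsilon_n^*\log^{(1+\bar d)/2}n$. By [12, Theorem 7.1], the entropy bound yields tests of $f_0$ against $\{f\in\mathcal S_n:\|f-f_0\|\ge M\bar\varepsilon_n\}$ with both errors $O(e^{-cM^2n\bar\varepsilon_n^2})$, for large $M$. Combining these tests with (6) completes the proof. ∎

## 7. Local smoothness of deep GP paths

The next theorem says that, outside an event of probability $e^{-cP}$, a path is saturated or smooth at scale roughly $P^{-(q+1)}$ on a positive fraction of locations. It holds for all values of the lengthscales. This uniformity is needed because the horseshoe can produce lengthscales as large as $e^P$.

**Theorem 4.** *Fix $k$, $C_0$ and an architecture with $d=1$ and at most $q$ hidden layers. Let $\log^2n\le P\le n$, $T=\lceil P\log^3n\rceil$ and $0<\ell\le T^{-q}/\log n$. Let $\nu$ be a probability measure on tuples $(x_0,\dots,x_k,x_*)\in I^{k+2}$ of diameter at most $\ell$, with $x_j=x_0+jh$. Suppose that, for every interval $J$,*
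$$
\nu(x_j\in J)\le C_0(|J|+\ell),\qquad\nu(x_*\in J)\le C_0|J|.
$$
*Then, for large $n$ and conditionally on any lengthscales, the following holds with probability at least $1-e^{-cP}$. A set of tuples of $\nu$-mass at least $c$ satisfies*
$$
f(x_*)=-1,\qquad\text{or}\qquad\max_j|f(x_j)|=1,\qquad\text{or}\qquad|\Delta_h^kf(x_0)|\le Cn(PT^qh)^k.
$$
*The constants and the threshold on $n$ do not depend on the lengthscales.*

Let $J$ be an interval with centre $x_J$. Call a real function $u$ *regular on $J$* if it extends holomorphically to the disc $|z-x_J|<8|J|$ and satisfies there
$$
|u'(z)-u'(x_J)|\le|u'(x_J)|/2.
$$
Constants are regular, and so are scalar multiples of regular functions. The *speed* on $J$ of a vector $v$ of regular functions is $|J|\max_i|v_i'(x_J)|$.

*Proof.* Decreasing $q$ weakens the assumption and strengthens the conclusion. So we may assume that there are exactly $q$ hidden layers. For $0\le l\le q$, partition $I$ into $T^l$ equal *windows of level $l$*.

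*Step 1: a virtual network.* We define recursively the *good* windows of level $l$. On each of them we also define a vector $\tilde u_l$ of regular functions, the virtual input of layer $l$. The window $I$ is good, with $\tilde u_0(x)=x$.

Let $J$ be a good window of level $l$, and consider a unit $(W,A)$ of layer $l$. Put $v=A\cdot\tilde u_l$. The unit is *fast* on $J$ if the speed of $v$ exceeds $P$, and *slow* otherwise. Its virtual output on $J$ is $-1$ if it is fast, and $\Psi(W\circ v)$ if it is slow. For $l<q$, a child of $J$ is good if all these virtual outputs are regular on it. They then form $\tilde u_{l+1}$.

The good windows of level $l$ and the functions $\tilde u_l$ depend only on the layers before $l$. Condition on those layers, apply Lemma 3 to each slow unit on each good window, and take a union bound. Except with probability $n^Ce^{-P}$, two things hold.

- Every good window of level less than $q$ has at most $CP\log^2n$ children that are not good.
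- On each good window of level $q$ where the output unit is slow, $|(W\circ v)^{(k)}|\le Cn(PT^q)^k$.

The windows of level $q$ that are not good then have total length at most $C/\log n$. Using the marginal of $x_*$, the tuples that are not contained in a good window of level $q$ have mass at most $C/\log n+CT^q\ell=o(1)$.

*Step 2: fast units saturate.* Process the units one at a time, in the order of the layers, and maintain a set of surviving tuples. Initially all tuples survive.

For a hidden unit of layer $l$, consider the surviving tuples contained in a good window of level $l$ on which the unit is fast. Keep such a tuple only if $W\circ v\le-1$ at all of its points. Keep all other survivors. For the output unit do the same, but test only the point $x_*$.

On a window $J$ where the unit is fast, some coordinate of $v$ is monotone, with slope at least $P/(2|J|)$ in absolute value. So the preimage in $J$ of a unit cube lies in an interval of length $2|J|/P$. The point $x_*$ falls in this interval with probability at most $C|J|/P$. When $l<q$ the same holds for each $x_j$, because $\ell\le|J|/P$. Summing over windows, each tested point has an image under $v$ that gives mass at most $C/P$ to every unit cube.

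The current process $W$ is independent of $v$ and of the current survivors. Lemma 2 therefore applies at each stage. The number of units is fixed, so except with probability $e^{-cP}$ the final survivors have mass at least $c$.

*Step 3: conclusion.* Take a surviving tuple contained in a good window $J$ of level $q$. By induction on the layers, the true and virtual outputs of all hidden units agree at its points.

If the output unit is fast on $J$, then $f(x_*)=-1$. If it is slow, then $f(x_j)=\Psi(W(v(x_j)))$ for all $j$. In that case either some $|f(x_j)|$ equals $1$, or $f=W\circ v$ at all the $x_j$. The derivative bound of Step 1 then gives the third alternative. ∎

## Appendix: auxiliary lemmas

The first lemma adapts the estimates of [21, 5] and the freezing idea of [9]. Its constants do not depend on the ambient dimension. We write $\mathbb H$ for the reproducing kernel Hilbert space of $W$.

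**Lemma 1.** *Let $h(y)=\bar h(S_1y_1,\dots,S_ty_t)$ on $I^p$, where $p\ge t$, $S_j\ge1$ and $\|\bar h\|_{C^\beta(\mathbb R^t)}\le K$. Let $b\ge2$. Suppose that $A_j\in[bS_j,2bS_j]$ for $j\le t$, and that $\sum_{j>t}A_j\le b^{-\beta-1}/\sum_jS_j$. Then, with $C=C(t,\beta,K)$,*
$$
\mathbb P\Big(\sup_{y\in I^p}|W(A\cdot y)-h(y)|\le Cb^{-\beta}\Big)\ge\exp\Big(-Cb^t\log^{1+t}(b)\prod_jS_j\Big).
$$

*Proof.* Write $A\cdot y=(y',y'')$ with $y'\in\mathbb R^t$. Let $\chi_0$ be a smooth, compactly supported function equal to $1$ on $I$. Put
$$
h^A(y')=\bar h\big((S_jy_j'/A_j)_j\big)\prod_{j\le t}\chi_0(y_j'/A_j).
$$
This function has Hölder seminorm of order $\beta$ at most $Cb^{-\beta}$, and squared $L^2$ norm at most $C\prod_{j\le t}A_j$.

Let $\Gamma$ be a kernel whose Fourier transform is smooth, compactly supported and equal to $1$ near $0$. Then $\|h^A*\Gamma-h^A\|_\infty\le Cb^{-\beta}$. By Plancherel's theorem, $\|h^A*\Gamma\|_{\mathbb H}^2\le C\prod_{j\le t}A_j$. The function $(h^A*\Gamma)(y')e^{-|y''|^2}$ has the same norm for the process on $\mathbb R^p$, and it is within $Cb^{-\beta}$ of $h(y)$. By the Cameron–Martin inequality, it remains to treat $h=0$.

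The range of $y'$ is covered by $C\prod_{j\le t}A_j$ unit cubes. On each of them, $\sup|W(y',0)|\le b^{-\beta}$ with probability at least $\exp(-C\log^{1+t}b)$, by [21, Lemma 4.6].

Next, $E|\partial_jW(z)-\partial_jW(z')|^2\le12|z-z'|^2$. By the Sudakov–Fernique inequality, the expected supremum of $|\partial_jW|$ over $\prod_i[-A_i,A_i]$ is at most $C(1+\sum_iA_i)$. Hence
$$
E\sup|W(y',y'')-W(y',0)|\le C\Big(1+\sum_iA_i\Big)\sum_{j>t}A_j\le Cb^{-\beta}.
$$
So this supremum is at most $Cb^{-\beta}$ with probability at least $1/2$.

All these events are symmetric and convex. By the Gaussian correlation inequality [16], the probability of their intersection is at least the product of their probabilities. ∎

**Lemma 2.** *Let $\nu$ be a measure on a set $\mathcal T$, with total mass in $[\nu_0,1]$ for some $\nu_0>0$. Let $\mathcal T'\subset\mathcal T$ and $y_1,\dots,y_k:\mathcal T'\to\mathbb R^p$ be measurable. Suppose that each image measure $\nu_j=\nu\circ y_j^{-1}$ gives mass at most $1/P$ to every unit cube. Then, with probability at least $1-e^{-cP}$,*
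$$
\nu(\mathcal T\setminus\mathcal T')+\nu\big(\mathcal T'\cap\{W(y_j)\le-1\text{ for all }j\}\big)\ge c,
$$
*where $c=c(k,p,\nu_0)>0$.*

*Proof.* Let $\psi:\mathbb R\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. The left side is at least
$$
\Phi(W)=\nu(\mathcal T\setminus\mathcal T')+\int_{\mathcal T'}\prod_j\psi(W(y_j))\,d\nu.
$$
All correlations of $W$ are nonnegative. So Slepian's inequality gives $E\Phi(W)\ge\nu_0\,\mathbb P(W(0)\le-2)^k$. For $h\in\mathbb H$, the reproducing property gives
$$
|\Phi(W+h)-\Phi(W)|\le\sum_j\int|h|\,d\nu_j\le\|h\|_{\mathbb H}\sum_j\Big(\iint e^{-|y-y'|^2}d\nu_j\,d\nu_j\Big)^{1/2}\le\frac{C\|h\|_{\mathbb H}}{\sqrt P}.
$$
By Gaussian concentration, $\Phi(W)\ge E\Phi(W)/2$ except with probability $e^{-cP}$. ∎

The last lemma uses Jensen's formula in the same way as large deviation estimates for the zeros of Gaussian analytic functions [18].

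**Lemma 3.** *Fix $p$ and $k$. Let $1\le P\le n$ and $9P\le T\le n^2$. Let $v=(v_1,\dots,v_p)$ be regular on $J$, with speed $\sigma\le P$. Split $J$ into $T$ equal children. For large $n$, with probability at least $1-2e^{-P}$, the function $\Psi(W\circ v)$ is regular on all but $CP\log^2n$ children, and $|(W\circ v)^{(k)}|\le k!\,n(P/|J|)^k$ on $J$.*

*Proof.* Rescale so that $|J|=1$. If $\sigma=0$, then $W\circ v$ is constant and the claim follows from (4). So assume $\sigma>0$.

Let $R\ge1$ be a large constant depending on $p$. Split $J$ into $m=1\vee\lfloor\sigma/R\rfloor\le P$ equal blocks with centres $x_1,\dots,x_m$. Put $g=(W\circ v)'/\sigma$.

*Upper bounds.* On the disc $|z-x_i|\le6/m$, one has $|v(z)-v(x_i)|_\infty\le9\sigma/m\le18R$. By (4) and Cauchy's estimates, except with probability $e^{-P}$, we have $|W\circ v|\le n$ and $|g|<2pn$ on all these discs. Another application of Cauchy's estimates gives the bound on $(W\circ v)^{(k)}$.

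*Lower bounds.* The variable $g(x_i)$ is Gaussian, with variance $2|v'(x_i)|^2/\sigma^2\ge1/2$. If $m\ge2$, then $|v(x_i)-v(x_j)|\ge R|i-j|/2$. The covariance of $g(x_i)$ and $g(x_j)$ is at most $C(1+D^2)e^{-D^2}$ in absolute value, where $D=|v(x_i)-v(x_j)|$.

For large $R$, diagonal dominance shows that the covariance matrix of $(g(x_i))_i$ is at least $\mathrm{Id}/4$. This vector is thus the sum of i.i.d. $\mathcal N(0,1/4)$ variables and an independent vector. Therefore
$$
E\prod_i\big(1+|g(x_i)|^{-1/2}\big)\le C^m.
$$
Put $M_i=\log(2pn)+\log^+(1/|g(x_i)|)$. By Markov's inequality, except with probability $e^{-P}$,
$$
\sum_iM_i\le CP\log n. \tag{12}
$$

*Counting children.* On the disc $|z-x_i|\le6/m$, we have $|g/g(x_i)|<e^{M_i}$. Let $\mathcal Z_i$ be the set of zeros of $g$ in $|z-x_i|\le3/m$, counted with multiplicity. Jensen's formula gives $|\mathcal Z_i|\le M_i/\log2$. Landau's lemma [20, §3.9, Lemma $\alpha$] gives
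$$
\Big|\frac{g'(z)}{g(z)}-\sum_{\zeta\in\mathcal Z_i}\frac1{z-\zeta}\Big|\le CM_im\qquad\text{for }|z-x_i|\le\frac3{2m}.
$$
Consider the children whose centre $x'$ lies in block $i$. There are at most $2T/m$ of them. Discard the $O(M_i)$ children for which $x'$ is within $16/T$ of $\mathcal Z_i$. For each remaining child, on the disc $|z-x'|<8/T$,
$$
|g'/g|\le B(x'):=CM_im+2\sum_{\zeta\in\mathcal Z_i}|x'-\zeta|^{-1}.
$$
The sum of $B(x')$ over these children is at most $CM_iT\log T$. So all but $CM_i\log T$ of them have $B(x')\le T/20$. For such a child, $|g(z)/g(x')-1|\le e^{2/5}-1<1/2$ on the disc. This means that $W\circ v$ is regular on it.

Finally, $g$ has at most $C\sum_iM_i$ zeros in $J$. By Rolle's theorem, the equations $W\circ v=\pm1$ have at most $C\sum_iM_i$ solutions in $J$. Discard the children that contain one. On each remaining child, $\Psi(W\circ v)$ is either constant or equal to $W\circ v$, and so is regular. By (12), at most $CP\log^2n$ children have been discarded in total. ∎
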